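# Beyond the Shannon bound for information extraction from a strategic sender

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vora and Kulkarni proved that the information extraction capacity of a strategic sender satisfies $\Gamma\le\Xi\le\Theta(G^{\rm sym})$. Their upper bound uses only the signs of the symmetrized utility. We prove upper bounds that use the ratio $\rho$ of the sender's smallest gain to its largest loss. For a utility without ties on $q$ symbols, $\Xi\le 2\Gamma^{\rho/(1+\rho)}q^{1/(1+\rho)}$. If the utility is also symmetric, then $\Xi$ is bounded in terms of $\Gamma$ and $\rho$ alone, and $\Xi\le\Gamma+\exp(-c_\Gamma\rho^{1/4})$ for large $\rho$. We also refine both original bounds for every utility. We determine $\Xi$ exactly for all ternary utilities and for all symmetric circular-arc utilities with large gains.

## 1. Setting and previous results

Let $X$ be an alphabet of size $q$. A *utility* is a function $u:X\times X\to\mathbb R$ with $u(x,x)=0$. Here $u(x,y)$ is the sender's payoff when the true symbol $x$ is recorded as $y$; it is written $\mathscr U(y,x)$ in [1]. An off-diagonal entry is a *gain*, a *loss* or a *tie* according as it is positive, negative or zero.

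For words $x,y\in X^n$ put $u_n(x,y)=\sum_i u(x_i,y_i)$. A *code* is a set $C\subseteq X^n$ with $u_n(x,y)<0$ for all ordered pairs of distinct words in $C$. Let $N(n)$ be the largest size of a code. Vora and Kulkarni [1] show that $N(n)$ is the number of words the receiver recovers in equilibrium. They define the *information extraction capacity*
$$\Xi(u)=\lim_{n\to\infty}N(n)^{1/n}.$$

A *cycle* is a cyclic sequence of at least two distinct elements. Its *weight* is the sum of the utility over its steps. A set is *feasible* if all cycles in it have negative weight, a strict form of Rochet's cyclical monotonicity [2]. Let $\Gamma(u)$ be the largest size of a feasible set.

Put $u^{\rm sym}=(u+u^{\mathsf T})/2$, and let $G^{\rm sym}$ join distinct $x,y$ when $u^{\rm sym}(x,y)\ge0$. With $\Theta$ denoting Shannon capacity, the main theorem of [1] is
$$\Gamma(u)\le\Xi(u)\le\Theta(G^{\rm sym}).\tag{1}$$

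We use two further facts from [1, §4]. First, $\Gamma(u)\le\alpha(G^{\rm sym})$, where $\alpha(\cdot)$ is the independence number, with equality for symmetric $u$. Second, regarding $u_n$ as a utility on $X^n$,
$$\Gamma(u_n)^{1/n}\le\Xi(u)\quad\text{for all }n.\tag{2}$$

The bounds (2) converge to $\Xi$. The paper [1] also evaluates $\Xi$ for symmetric $u$ with $G^{\rm sym}$ perfect, and shows that $\Xi=\Theta(G)$ when $u$ is $0$ on the edges of a graph $G$ and $-1$ on its non-edges. I know of no later improvement of (1).

## 2. New results

### Bounds that use the size of the incentives

**Theorem 1.** Let $g,L>0$, suppose $u\ge-L$, and put $\rho=g/L$. Let $G$ join $x,y$ when $\max\{u(x,y),u(y,x)\}\ge g$, and put $\alpha=\alpha(G)$.

**(a)** For every such $u$,
$$\Xi(u)\le 2\,\alpha^{\rho/(1+\rho)}\,q^{1/(1+\rho)}.$$

**(b)** If $u$ is symmetric, then $N(n)\le F(\alpha)^n$ for all $n$, and hence $\Xi(u)\le F(\alpha)$, where
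$$F(a)=\sum_{j=0}^{a-1}(1+1/\rho)^j .$$

**(c)** If $u$ is symmetric and $\rho\ge64\alpha^2K^4$ for an integer $K\ge1$, then $N(n)\le\alpha^n$ for all $n\le2^{K-1}$, and
$$\log_2\Xi(u)\le\log_2\alpha+2^{1-K}(K+2+\log_2\alpha).$$

Suppose $u$ has no ties, and take $g$ to be its smallest gain. Independent sets of $G$ are then feasible, so $\alpha\le\Gamma$, with equality for symmetric $u$. For symmetric $u$, part (c) therefore gives
$$\Gamma\le\Xi\le\Gamma+\exp(-c_\Gamma\,\rho^{1/4})$$
once $\rho$ is large in terms of $\Gamma$, uniformly in the alphabet size.

Parts (b) and (c) also bound asymmetric utilities, because every code for $u$ is a code for $u^{\rm sym}$. In particular, let $u$ have no ties, let $g$ be its smallest gain, and suppose $\rho>1$. Then $u^{\rm sym}\ge(g-L)/2$ on the edges of $G$, and $u^{\rm sym}<0$ on its non-edges. So $\alpha=\Gamma$, and (b) and (c) hold for $u$ with $(\rho-1)/2$ in place of $\rho$.

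The improvement over (1) is unbounded even when $\Gamma=2$. A 2026 result of OpenAI, stated and extended in [3], shows that the multicolour Ramsey numbers satisfy $R_k(3)^{1/k}\to\infty$. By [4], graphs with independence number $2$ therefore have arbitrarily large Shannon capacity. Give such a graph utility $+1$ on edges and $-1$ on non-edges. The upper bound in (1) is then arbitrarily large, while (b) gives $2\le\Xi\le3$. No proof below depends on this remark.

Section 5 shows that (a) is attained within a factor $3$ on an infinite family. It also shows that the exponential dependence on $\alpha$ in (b) is necessary for every fixed $\rho$.

### A refinement of both sides of (1)

Let $D$ be a loopless digraph. Let $D^n$ have an arc $x\to y$ when $x\ne y$ and, for each $i$, either $x_i=y_i$ or $x_i\to y_i$ in $D$. Write $\operatorname{ac}(\cdot)$ for the largest size of a vertex set inducing no directed cycle, where 2-cycles count. Products of acyclic sets are acyclic, so the limit
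$$\Sigma(D)=\lim_n \operatorname{ac}(D^n)^{1/n}$$
exists. It is the non-logarithmic Sperner capacity [5] of the complement of $D$. For an undirected graph, viewed as a symmetric digraph, it equals $\Theta$.

Define two quantities.

- For a set $Y\subseteq X$ containing no positive cycle, let $Z_Y$ be the digraph on $Y$ formed by the steps of its zero-weight cycles. Let $\Sigma_-(u)$ be the maximum of $\Sigma(Z_Y)$ over such $Y$.
- Call a digraph $D$ on $X$ *admissible* if, for some $t\in[0,1]$, every directed cycle of $D$ has nonnegative weight under $tu+(1-t)u^{\mathsf T}$. Let $\Sigma_+(u)$ be the minimum of $\Sigma(D)$ over admissible $D$.

**Theorem 2.** For every utility,
$$\Gamma\le\Sigma_-\le\Xi\le\Sigma_+\le\Theta(G^{\rm sym}).$$
If $X$ contains no positive cycle, the three middle terms are equal. Moreover, if a matrix $A$ has nonzero diagonal entries and admissible off-diagonal support, then $N(n)\le(\operatorname{rank}A)^n$ for all $n$.

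### Exact values

**Theorem 3.**

**(a)** If $X$ contains $\nu$ disjoint cycles of nonnegative weight, then $\Xi\le q-\nu$. Thus $\Xi=q$ if and only if $\Gamma=q$, and otherwise $\Xi\le q-1$.

**(b)** Let $1\le\gamma\le q$. The implication "$\Gamma=\gamma\Rightarrow\Xi=\gamma$" holds for all utilities on $q$ symbols if and only if $\gamma\in\{1,q-1,q\}$. In particular, $\Xi=\Gamma$ whenever $q\le3$.

**(c)** Let $L>0$ and let $u\ge-L$ be symmetric. Suppose $G^{\rm sym}$ is a circular-arc graph and $u\ge(q-1)L$ on its edges. Then $N(n)=\Gamma^n$ for all $n$.

**(d)** On $\mathbb Z_5$ let $u(x,x\pm1)=g$ and $u(x,x\pm2)=-L<0$. Then $\Xi=\sqrt5$ for $0\le g<L$, and $\Xi=2$ for $g\ge2L$.

Part (c) covers all odd cycles and their complements, although $\Theta$ is unknown already for the 7-cycle.

## 3. Proofs of Theorem 1(a) and 1(b)

Let $d(x,y)$ denote Hamming distance, and let $h(x,y)$ count the coordinates with $u(x_i,y_i)\ge g$. Put $\varepsilon=1/(1+\rho)$. Any two words of a code satisfy $0\ge u_n(x,y)\ge gh-L(d-h)$, so
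$$h(x,y)\le\varepsilon\, d(x,y).\tag{3}$$

### Part (a)

We use a Sauer-type recursion. The splitting step follows an idea of Zhu [6]. A bound of the same shape for the list DS dimension appears in [7].

**Lemma 4.** Let $k$ be an integer. If $C\subseteq X^n$ and $h(x,y)\le k$ for all $x,y\in C$, then
$$|C|\le M(n,k):=\sum_{0\le j\le k}\binom nj q^j\alpha^{n-j}.$$

*Proof.* If $k<0$, then $C$ is empty because $h(x,x)=0$. The case $n=0$ is trivial. We induct on $n$.

Write words as $(z,b)$ with $z\in X^{n-1}$ and $b\in X$. Call $(z,b)\in C$ *movable* if some $(z,b')\in C$ has $u(b,b')\ge g$.

For fixed $z$, the last symbols of the non-movable words form an independent set of $G$. The set of prefixes of $C$ satisfies the hypothesis with the same $k$. So there are at most $\alpha M(n-1,k)$ non-movable words.

For fixed $b$, let $C_b=\{z:(z,b)\text{ is movable}\}$. Given $z,z'\in C_b$, choose $(z',b')\in C$ with $u(b,b')\ge g$. Then
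$$h(z,z')+1=h\big((z,b),(z',b')\big)\le k.$$
Hence $|C_b|\le M(n-1,k-1)$. Altogether,
$$|C|\le\alpha M(n-1,k)+qM(n-1,k-1)=M(n,k).\qquad\square$$

By (3), the lemma applies to any code with $k=\lfloor\varepsilon n\rfloor$. Since $q\ge\alpha$, it gives $N(n)\le2^n\alpha^n(q/\alpha)^{\varepsilon n}$. This proves (a). $\square$

### Part (b)

We adapt the Erdős–Szekeres neighbourhood argument. Its version for set-colouring Ramsey numbers [8] requires every pair to be separated in a fixed fraction of all coordinates. Codewords here may agree in almost all coordinates.

We prove that a code $C\subseteq X_1\times\dots\times X_n$, with nonempty $X_i\subseteq X$, satisfies
$$|C|\le\prod_iF(a_i),\qquad a_i=\alpha(G[X_i]).$$
Induct on $\sum_i|X_i|$. The claim is trivial if $|C|\le1$.

Otherwise fix $x\in C$. Since $\sum_{y\in C}u_n(x,y)<0$, some coordinate $i$ has $\sum_{y\in C}u(x_i,y_i)<0$. Split $C$ into three parts:

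- $C_0$, the words with $y_i=x_i$;
- $C_+$, the words with $y_i$ adjacent to $x_i$ in $G$;
- $C_-$, the remaining words.

By symmetry of $u$, we have $g|C_+|<L|C_-|$. In particular $C_-$ is nonempty, so $|X_i|\ge2$, and
$$|C|\le|C_0|+(1+1/\rho)|C_-|.$$

For $C_0$, replace $X_i$ by $\{x_i\}$. For $C_-$, replace it by the set of non-neighbours of $x_i$ in $X_i\setminus\{x_i\}$, which has independence number at most $a_i-1$. Both sets are smaller than $X_i$, so induction gives
$$|C|\le\big(1+(1+1/\rho)F(a_i-1)\big)\prod_{j\ne i}F(a_j)=\prod_jF(a_j).\qquad\square$$

## 4. Proof of Theorem 1(c)

We show that in a code with more than $\alpha^n$ words, one can move between codewords while avoiding prescribed symbols. Two such moves can then be combined into a move nearly twice as long, with few violations. Repeating this produces a move longer than $n$, unless the original moves were very short.

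Throughout this section $u$ is symmetric, so $h(x,y)$ counts the coordinates in which $x$ and $y$ are adjacent in $G$. Put
$$k=8\alpha K^2,\qquad \kappa=\frac\alpha k=\frac1{8K^2}.$$
The hypothesis on $\rho$ gives $\varepsilon k^2\le1$.

A *list system at* a word $x$ is a family of sets $R_i\subseteq X\setminus\{x_i\}$ with $|R_i|\le\alpha-1$. A word $y$ has a *violation* at coordinate $i$ if $y_i\in R_i$.

Say that a nonempty set $S\subseteq X^n$ has property $P(\Delta,b)$ if, for every $x\in S$ and every list system at $x$, some $y\in S$ has $d(x,y)\ge\Delta$ and at most $b\,d(x,y)$ violations. The property is preserved when $\Delta$ decreases or $b$ increases.

The first lemma uses the polynomials of Blokhuis [9] and Alon [10].

**Lemma 5.** If $C\subseteq X^n$ has more than $\alpha^n$ words and minimum distance at least $\Delta$, then some nonempty $S\subseteq C$ has $P(\Delta,0)$.

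*Proof.* Identify $X$ with a set of real numbers. The polynomials of degree less than $\alpha$ in each of $n$ variables form a space of dimension $\alpha^n<|C|$. So there is a nonzero $c:C\to\mathbb R$ with $\sum_{y\in C}c(y)f(y)=0$ for all such polynomials $f$. Let $S$ be the support of $c$.

Given $x\in S$ and a list system at $x$, take
$$f(t)=\prod_i\prod_{r\in R_i}(t_i-r).$$
Since $f(x)\ne0$, some other $y\in S$ has $f(y)\ne0$. This word has no violations, and $d(x,y)\ge\Delta$. $\square$

**Lemma 6 (doubling).** Suppose a code $S$ has $P(\Delta,b)$, and $\beta=b+\kappa<1/2$. Then $S$ has
$$P\Big(2(1-2\beta)\Delta,\ \frac{\beta}{1-2\beta}\Big).$$

*Proof.* Fix $x\in S$ and a list system $(R_i)$ at $x$. Let $y$ be the word supplied by $P(\Delta,b)$. Put $J=\{i:x_i\ne y_i\}$ and $d_0=|J|$.

*Trials.* We produce words $z^1,\dots,z^k\in S$ in turn, each by applying $P(\Delta,b)$ at the same word $y$. For $i\notin J$ we always use the list $R_i$, which is allowed because $y_i=x_i$. For $i\in J$ we use a list $M_i$, initially empty and updated between trials.

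Call $i\in J$ *fresh in trial $j$* if $z^j_i\notin M_i\cup\{y_i\}$, where $M_i$ is the list used in that trial. In this case, add $z^j_i$ to $M_i$ after the trial. If $M_i$ now has $\alpha$ elements, reset it to the empty set. Thus every trial uses a valid list system at $y$. Put $d_j=d(y,z^j)$.

*Counting fresh coordinates.* Just before a reset, $M_i\cup\{y_i\}$ has $\alpha+1$ symbols, so it contains an edge of $G$. This edge occurs in coordinate $i$, either between two trials made since the previous reset of $M_i$, or between one such trial and $y$. Different resets of $M_i$ use disjoint sets of trials. Hence, by (3) and the triangle inequality, the total number of resets is at most
$$\sum_{j=1}^kh(y,z^j)+\sum_{j<j'}h(z^j,z^{j'})\le\varepsilon k\sum_{j=1}^kd_j .$$

Each reset accounts for $\alpha$ fresh occurrences, and fewer than $\alpha$ remain in each list at the end. The total number of fresh occurrences is therefore at most
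$$\alpha\varepsilon k\sum_{j=1}^kd_j+\alpha d_0\le\kappa\sum_{j=1}^k(d_0+d_j).$$
So some trial $j$ has at most $\kappa\ell$ fresh coordinates, where $\ell=d_0+d_j\ge2\Delta$. Put $z=z^j$.

*Distance from $x$.* Let $w$ count the $i\in J$ with $z_i\ne y_i$. Each such coordinate is fresh or is a violation in trial $j$. Hence $w\le\kappa\ell+bd_j\le\beta\ell$. Counting the coordinates changed in exactly one of the two moves gives
$$d(x,z)\ge(d_0-w)+(d_j-w)\ge(1-2\beta)\ell .$$

*Violations of $(R_i)$.* Suppose $z_i\in R_i$. There are three cases.

- If $i\notin J$, then $i$ is a violation in trial $j$.
- If $i\in J$ and $z_i=y_i$, then $i$ is a violation of the move from $x$ to $y$.
- If $i\in J$ and $z_i\ne y_i$, then $i$ is fresh or is a violation in trial $j$.

So the number of violations is at most
$$bd_0+bd_j+\kappa\ell=\beta\ell\le\frac{\beta}{1-2\beta}\,d(x,z).\qquad\square$$

**Lemma 7.** Put $\eta=2^{1-K}$. A code of length $n$ and minimum distance at least $\eta n$ has at most $\alpha^n$ words.

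*Proof.* Otherwise Lemma 5 gives a nonempty subcode $S$ with $P(\eta n,0)$. Define
$$\beta_j=(2j+1)\kappa,\qquad \Delta_0=\eta n,\qquad \Delta_{j+1}=2(1-2\beta_j)\Delta_j .$$
We claim that $S$ has $P(\Delta_j,2j\kappa)$ for $0\le j\le K$. For $j<K$ we have
$$1-2\beta_j\ge1-\frac1{2K},\qquad 2\beta_j^2\le\kappa\Big(1-\frac1{2K}\Big)^2 .$$
Consequently
$$\frac{\beta_j}{1-2\beta_j}=\beta_j+\frac{2\beta_j^2}{1-2\beta_j}\le(2j+2)\kappa ,$$
and the claim follows from Lemma 6 by induction.

Since $\sum_{j<K}2\beta_j=2K^2\kappa=1/4$, we obtain $\Delta_K\ge\frac34\,2^K\eta n=\frac32n$. No two words are this far apart. $\square$

If $n\le2^{K-1}$, then $\eta n\le1$ and Lemma 7 applies to every code. This proves the first assertion of (c).

Now let $C$ be a code of any length $n$. The codewords that agree outside a given set of $j$ coordinates restrict to a code of length $j$. By (b), there are at most $F(\alpha)^j$ of them, and $F(\alpha)\le\alpha e^{\alpha/\rho}\le2\alpha$. So a Hamming ball of radius $\eta n$ contains at most
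$$\sum_{j\le\eta n}\binom nj(2\alpha)^j\le(2e\alpha/\eta)^{\eta n}$$
codewords.

Choose a maximal subcode with pairwise distances greater than $\eta n$. It has at most $\alpha^n$ words by Lemma 7, and the balls of radius $\eta n$ around them cover $C$. Therefore
$$\Xi\le\alpha\,(2e\alpha/\eta)^\eta .$$
Finally, $\log_2(2e\alpha/\eta)\le K+2+\log_2\alpha$. This proves (c). $\square$

## 5. Sharpness of Theorem 1

**A sender who likes to exaggerate.** Let $m\ge1$, $q\ge m+1$ and $mg<L\le(m+1)g$. On $\{1,\dots,q\}$ put $u(x,y)=g$ if $y>x$, and $u(x,y)=-L$ if $y<x$.

The heaviest cycle on $r$ symbols has weight $(r-1)g-L$, so $\Gamma=m+1$. The graph $G^{\rm sym}$ has no edges. Thus (1) gives only $m+1\le\Xi\le q$.

The words of length $m+1$ with a given sum form a code, because passing from one to another decreases some coordinate. Some sum is attained by at least $q^m/(m+1)$ words. Also $\alpha=1$, so Theorem 1(a) gives the upper bound in
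$$3^{-1/3}\,q^{m/(m+1)}\le\Xi\le2\,q^{L/(L+g)} .$$
For every such $q$ and $m$, the two sides are within a factor $3$ when $L/g$ is close enough to $m$. On this family both bounds in (1) are off by a power of $q$.

**Symmetric senders.** Fix an integer $r\ge2$ with $\rho<r-1$. For an integer $a\ge r$ put $V=\lfloor e^{a/(2r)}\rfloor$. We use the standard random colouring from Ramsey theory (see [8]).

Colour the pairs of $[V]$ independently and uniformly with $r$ colours. The expected number of $(a+1)$-sets missing some colour is at most
$$r\,\frac{V^{a+1}}{(a+1)!}\,e^{-a(a+1)/(2r)}<1 .$$
Fix a colouring with no such set.

On $X=[r]\times[V]$, put utility $-L$ between $(i,v)$ and $(i,w)$ when $v\ne w$ and the pair $vw$ does not have colour $i$. Put utility $g$ on all other distinct pairs. Then $\Gamma=\alpha\le a$.

The $V$ words $((1,v),\dots,(r,v))$ have pairwise utility $g-(r-1)L<0$. Hence
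$$\Xi\ge\lfloor e^{a/(2r)}\rfloor^{1/r}=(q/r)^{1/r}.$$
So exponential growth in $\alpha$ is necessary in (b). Here $\alpha=O_r(\log q)$, so the exponent $1/(1+\rho)$ in (a) is sharp as $\rho\uparrow r-1$, even for symmetric utilities.

## 6. Proof of Theorem 2

A cycle of words projects in each coordinate to a closed walk. After pauses are deleted, this walk decomposes into cycles of symbols.

**Upper bounds.** Let $D$ be admissible with parameter $t$, and let $C$ be a code. Then $C$ is also a code for $tu+(1-t)u^{\mathsf T}$, so every cycle in $C$ has negative weight under that utility. By projection, every directed cycle of $D^n$ has nonnegative weight. Hence $C$ is acyclic in $D^n$.

This gives $N(n)\le\operatorname{ac}(D^n)$ and $\Xi\le\Sigma_+$. Taking $t=1/2$ and $D=G^{\rm sym}$ gives $\Sigma_+\le\Theta(G^{\rm sym})$.

The rank statement now follows from the argument of Haemers [11], in its directed form [12]. Let $D$ be the off-diagonal support of $A$. On an acyclic set of $D^n$, suitably ordered, $A^{\otimes n}$ is triangular with nonzero diagonal. So $\operatorname{ac}(D^n)\le(\operatorname{rank}A)^n$.

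**Lower bounds.** If $Y$ is feasible, then $Z_Y$ has no arcs and $\Sigma(Z_Y)=|Y|$. Thus $\Gamma\le\Sigma_-$.

Now let $Y$ contain no positive cycle. Every cycle in $Y^n$ has weight at most $0$. If its weight is $0$, then all cycles in its projections have weight $0$, so it is a directed cycle of $Z_Y^n$. Acyclic sets of $Z_Y^n$ are therefore feasible for $u_n$, and (2) gives $\Sigma_-\le\Xi$.

**Equality.** Suppose $X$ has no positive cycle. Each arc $x\to y$ of $Z_X$ has a return path of weight $-u(x,y)$. Given a directed cycle of $Z_X$ of weight $w$, concatenate its return paths in reverse order. The result is a closed walk of weight $-w$, so $w\ge0$. Hence $Z_X$ is admissible, and $\Sigma_+\le\Sigma(Z_X)\le\Sigma_-$. $\square$

## 7. Proof of Theorem 3

### Part (a)

On each of the $\nu$ cycles take the block $I-\Pi$, where $\Pi$ is the permutation matrix of that cycle. Take the identity on the remaining symbols. The resulting matrix has unit diagonal, admissible support and rank $q-\nu$. Apply Theorem 2. $\square$

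### Part (b)

If $\Gamma=1$, then $G^{\rm sym}$ is complete and $\Xi=1$. The cases $\Gamma\ge q-1$ follow from (a) and (1).

Let $2\le\gamma\le q-2$. On $\mathbb Z_4$ put
$$u(x,x+1)=1,\qquad u(x,x+2)=-2,\qquad u(x,x+3)=-4 .$$
Add a set $W$ of $\gamma-2$ symbols, with utility $-4$ on every distinct pair involving $W$. Then add $q-\gamma-2$ copies of the symbol $0$, with utility $0$ among $0$ and its copies.

Every triple of $\mathbb Z_4$ contains a cycle $x,x+1,x+2$ of weight $0$. A feasible set contains at most one of $0$ and its copies. The set $Y=\{0,2\}\cup W$ is feasible. Hence $\Gamma=\gamma$.

Consider the set of $\gamma^2+1$ words
$$B=(Y^2\setminus\{02,20\})\cup\{01,13,31\}.$$
Put $p=2$ on $01,13,22$ and $p=0$ on the rest of $B$. We claim that $u_2(x,y)<p(y)-p(x)$ for all distinct $x,y\in B$.

If some coordinate has utility $-4$, then $u_2\le-3$ and the claim holds. The remaining ordered pairs are as follows.

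| Pair | $u_2(x,y)$ | $p(y)-p(x)$ |
|---|---|---|
| $00\to01,\ 31\to01$ | $1$ | $2$ |
| $01\to13,\ 01\to22$ | $-1$ | $0$ |
| $00\leftrightarrow22,\ 13\leftrightarrow31$ | $-4$ | $\pm2$ |
| $0w\leftrightarrow2w,\ w0\leftrightarrow w2$ for $w\in W$ | $-2$ | $0$ |

Summing the claim around cycles shows that $B$ is feasible. By (2), $\Xi\ge\sqrt{\gamma^2+1}>\gamma$. $\square$

### Part (c)

Represent the symbols by closed arcs of $\mathbb R/\mathbb Z$, adjacent exactly when they intersect. Put $m=\Gamma+1$. Since $\Gamma=\alpha(G^{\rm sym})$, no $m$ arcs are pairwise disjoint.

The arcs can be pierced by $m$ points. Indeed, choose one point arbitrarily. The arcs missing it are intervals, and the greedy algorithm pierces them with at most $\Gamma$ points. Adding points if necessary, write the points as $p_0<\dots<p_{m-1}<p_0+1$, and extend the sequence by $p_{j+m}=p_j+1$.

Give each symbol $x$ a class $c(x)\in\mathbb Z_m$ such that its arc contains $p_{c(x)}$. Define
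$$A(x,y)=\mathbf 1[c(y)=c(x)]-\mathbf 1[c(y)=c(x)+1].$$
This matrix has unit diagonal. Its rows are differences of $m$ class indicators, so its rank is at most $m-1=\Gamma$.

We claim that every directed cycle in its support uses an edge of $G^{\rm sym}$. Suppose one does not. Then consecutive symbols on it have disjoint arcs, so every step advances the class by one. Its length is therefore $mr$ for some $r\ge1$. Write it as $x_0,\dots,x_{mr}=x_0$ with $c(x_j)\equiv j\pmod m$.

Let $I_j\subset\mathbb R$ be the lift of the arc of $x_j$ that contains $p_j$, and let $l_j$ be its left endpoint. Consecutive intervals are disjoint, so $I_j$ lies strictly to the left of $I_{j+1}$. Since $l_{mr}=l_0+r$, some $t$ satisfies $l_{(t+1)m}\le l_{tm}+1$. The intervals $I_{tm},\dots,I_{tm+m-1}$ then lie in $[l_{tm},l_{tm}+1)$ and project to $m$ pairwise disjoint arcs. This contradiction proves the claim.

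Each directed cycle thus has one step of weight at least $(q-1)L$, and at most $q-1$ other steps. So the support is admissible, and Theorem 2 gives $N(n)\le\Gamma^n$. The $n$th power of a maximum independent set attains this bound. $\square$

### Part (d)

For $0\le g<L$, Shannon's words $(x,2x)$ from [13] have pairwise utility $g-L<0$. Together with (1) and Lovász's theorem $\Theta(C_5)=\sqrt5$ [14], this gives $\Xi=\sqrt5$.

For $g\ge2L$, use the rank-two matrix
$$A=\begin{pmatrix}1&-1&-1&0&0\\-1&1&1&0&0\\0&1&1&-1&-1\\0&-1&-1&1&1\\-1&0&0&1&1\end{pmatrix},$$
indexed by $0,\dots,4$. The only losing steps in its support are $0\to2$, $2\to4$ and $3\to1$. They form no cycle and no path of three steps. So every directed cycle has at most two losses per gain, and the support is admissible. Theorem 2 gives $\Xi\le2=\Gamma$. $\square$

## 8. What remains open

These results do not give a formula for $\Xi$ in general; such a formula would determine the Shannon capacity of every graph. I do not know whether, for an arbitrary graph, the error term in Theorem 1(c) can be removed once $\rho$ is large enough. Theorem 3(c) shows that it can for circular-arc graphs. The pentagon with $L\le g<2L$ is also undecided.

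## References

1. A. S. Vora and A. A. Kulkarni, *Shannon meets Myerson: Information extraction from a strategic sender*, arXiv:2006.10641.
2. J.-C. Rochet, *A necessary and sufficient condition for rationalizability in a quasi-linear context*, J. Math. Econom. 16 (1987).
3. R. Steiner, *Multicolor Ramsey numbers of odd cycles are superexponential*, arXiv:2608.02537.
4. P. Erdős, R. J. McEliece and H. Taylor, *Ramsey bounds for graph products*, Pacific J. Math. 37 (1971).
5. L. Gargano, J. Körner and U. Vaccaro, *Sperner capacities*, Graphs Combin. 9 (1993).
6. X. Zhu, *The fractional version of Hedetniemi's conjecture is true*, European J. Combin. 32 (2011).
7. S. Hanneke, Q. Meng, S. Moran and A. Shaeiri, *An optimal Sauer lemma over k-ary alphabets*, arXiv:2604.12952.
8. D. Conlon, J. Fox, X. He, D. Mubayi, A. Suk and J. Verstraëte, *Set-coloring Ramsey numbers via codes*, arXiv:2206.11371.
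9. A. Blokhuis, *On the Sperner capacity of the cyclic triangle*, J. Algebraic Combin. 2 (1993).
10. N. Alon, *On the capacity of digraphs*, European J. Combin. 19 (1998).
11. W. Haemers, *On some problems of Lovász concerning the Shannon capacity of a graph*, IEEE Trans. Inform. Theory 25 (1979).
12. A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W. Li and L. A. Shepp, *The Sperner capacity of linear and nonlinear codes for the cyclic triangle*, J. Algebraic Combin. 2 (1993).
13. C. E. Shannon, *The zero error capacity of a noisy channel*, IRE Trans. Inform. Theory 2 (1956).
14. L. Lovász, *On the Shannon capacity of a graph*, IEEE Trans. Inform. Theory 25 (1979).
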